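# Entangling capacity of a mediator with almost commuting interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two probes that never interact can become entangled by coupling to a common mediator. We determine how much entanglement a mediator of dimension $d$ can create as a function of $\eta=t^2\|[H_{13},H_{23}]\|$, which measures how far the two couplings are from commuting. The largest squashed entanglement is $\log(\sqrt d+\eta d)$, up to an additive constant and a term of order $\eta\log d$. It interpolates between $\frac12\log d$ for commuting interactions and the value $\log d$ that appears in earlier bounds. The entanglement of formation is more sensitive, and comes within a constant of $\log d$ once $\eta$ is of order $d^{-1/2}$. For three qubits with commuting couplings, the largest gain in tangle from any pure state equals its residual tangle.

## I. INTRODUCTION

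Entangling two distant systems usually requires a third that couples to both, such as a light field, a cavity mode or, in proposed tests of quantum gravity, the gravitational field [1]. The mediator often cannot be measured, and the entanglement left in the two probes is then the main evidence of how it couples. Brennen [2] studied this problem for qubits 1 and 2 that interact with a qubit 3 through $H_{13}+H_{23}$. For commuting Hamiltonians he examined several classes of pure initial states, and found that among them only the generalized GHZ states allow the entanglement of 1 and 2 to grow. We ask how much entanglement a mediator of any dimension $d$ can create, and how the answer changes as the commutator is switched on.

As an example, let the mediator consist of two halves of dimension $D$, prepared in the state

$$|\Phi_D\rangle=\frac1{\sqrt D}\sum_{i=1}^D|ii\rangle. \tag{1.1}$$

Let $H_{13}$ be the swap operator between probe 1 and the first half, and $H_{23}$ the swap operator between probe 2 and the second. These commute, and at $t=\pi/2$ the probes hold $\log D=\frac12\log d$ ebits. If instead the whole mediator is first maximally entangled with probe 1 and then swapped with probe 2, the probes receive $\log d$ ebits. These two steps, however, are far from commuting.

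The best general bounds known to us do not distinguish the two processes. Krisnanda *et al.* [3] observed that a commuting evolution can be written as one interaction followed by the other, which limits the entanglement created to $\log d$. Ganardi *et al.* [4] turned an excess over this threshold into a lower bound on the commutator. Raia *et al.* [5] refined the commutator term and kept the threshold. These bounds say nothing when the probes are no larger than the mediator. In other directions, Pal *et al.* [6] showed how commuting couplings can localize entanglement that is already shared with the mediator. Faisal *et al.* [7] showed that almost commuting two-body qubit Hamiltonians are close to commuting ones, leaving higher dimensions open.

We find the trade-off between entanglement, dimension and commutator. Let $\mathcal C(d,\eta)$ be the supremum of the squashed entanglement of the probes at time $t$. The supremum runs over probes of any finite dimension, all fully separable initial states, and all time-independent Hamiltonians with

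$$t^2\,\|[H_{13},H_{23}]\|\le\eta. \tag{1.2}$$

Our main result is that for all $d\ge2$ and $0<\eta\le\frac12$,

$$\log(\sqrt d+\eta d)-O(1)\;\le\;\mathcal C(d,\eta)\;\le\;\log(\sqrt d+\eta d)+O\!\left(\eta\log\frac d\eta\right). \tag{1.3}$$

Logarithms are in base 2, and all constants hidden in $O(\cdot)$ are absolute. The two sides differ by a constant whenever $\eta\le1/\log d$. In particular, $\eta=d^{-\gamma}$ with fixed $\gamma>0$ gives $\mathcal C=\max\{\frac12,1-\gamma\}\log d+O(1)$. Section II treats commuting interactions exactly, using known structure theorems. Section III proves Eq. (1.3), together with a fidelity bound that has explicit constants and applies to three qubits.

## II. COMMUTING INTERACTIONS

We write $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$ for the operator, Hilbert–Schmidt and trace norms, $S$ for entropy and $I$ for mutual information. The squashed entanglement [8] is $\mathcal E_{\rm sq}=\frac12\inf I(1:2|E)$, with the infimum over extensions $\rho_{12E}$ of the state. It is additive, is at most $\frac12I(1:2)$, and lies between the distillable entanglement $\mathcal E_D$ and the entanglement of formation $\mathcal E_F$. Both $\mathcal E_{\rm sq}$ and $\mathcal E_F$ are convex, subadditive and nonincreasing under local channels.

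Absorb all one-body terms into $H_{13}$ and $H_{23}$, and expand in bases of Hermitian probe operators:

$$H_{13}=\sum_\alpha A_\alpha\otimes M_\alpha,\qquad H_{23}=\sum_\beta B_\beta\otimes N_\beta. \tag{2.1}$$

The Hamiltonians commute exactly when every $M_\alpha$ commutes with every $N_\beta$. As Bravyi and Vyalyi showed [9], the mediator space then splits as $\mathcal H_3=\bigoplus_k\mathcal H'_k\otimes\mathcal H''_k$. Both Hamiltonians preserve each block. Within a block, $H_{13}$ acts trivially on $\mathcal H''_k$ and $H_{23}$ acts trivially on $\mathcal H'_k$.

### A. Uncorrelated mediator

Let the initial state be $\rho_{12}(0)\otimes\rho_3$, and let $p_k\omega_k$ be the $k$th diagonal block of $\rho_3$, with $\omega_k$ normalized. The off-diagonal blocks vanish when the mediator is traced out, so

$$\rho_{12}(t)=\sum_kp_k\,(\Lambda'_k\otimes\Lambda''_k)\big(\rho_{12}(0)\otimes\omega_k\big). \tag{2.2}$$

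Here $\Lambda'_k$ is a channel from $\mathcal H_1\otimes\mathcal H'_k$ to $\mathcal H_1$, and $\Lambda''_k$ is a channel from $\mathcal H_2\otimes\mathcal H''_k$ to $\mathcal H_2$. One factor of each block has dimension at most $\lfloor\sqrt d\rfloor$. Therefore, for $\mathcal E=\mathcal E_F$ or $\mathcal E_{\rm sq}$,

$$\mathcal E(\rho_{12}(t))\le\mathcal E(\rho_{12}(0))+\log\lfloor\sqrt d\rfloor. \tag{2.3}$$

The example of Eq. (1.1) with $D=\lfloor\sqrt d\rfloor$ attains this bound, so $\mathcal C(d,0)=\log\lfloor\sqrt d\rfloor$. The absence of gain found in [2] for an uncorrelated mediator thus holds for arbitrary probes precisely when $d\le3$.

### B. Entangled initial states

Now consider an arbitrary pure state of three qubits, and let each Hamiltonian act nontrivially on qubit 3. Some $M_\alpha$ and some $N_\beta$ are then nondegenerate, so all of these operators are diagonal in one basis $|\pm\rangle$. Write

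$$|\Psi\rangle=|\chi_+\rangle|+\rangle+|\chi_-\rangle|-\rangle,\qquad T_{ss'}=\chi_s^T(\sigma_y\otimes\sigma_y)\chi_{s'}. \tag{2.4}$$

In terms of the singular values $\lambda_1\ge\lambda_2$ of $T$, the tangle is $\tau_{12}=(\lambda_1-\lambda_2)^2$ and the residual tangle is $\tau_{123}=4\lambda_1\lambda_2$ [10]. The evolution applies a product unitary to each $\chi_s$. By convexity of the concurrence,

$$\sqrt{\tau_{12}(t)}\le|T_{++}|+|T_{--}|\le\lambda_1+\lambda_2. \tag{2.5}$$

The right side is the concurrence of assistance [11]. To attain it we use a decomposition of the kind found by de Vicente *et al.* [12]. We may assume $\tau_{123}>0$, so that neither $\chi_s$ vanishes in any basis.

A change of basis on qubit 3 sends $T$ to $wTw^T$ with $w$ unitary, so Takagi's factorization gives a basis with $T={\rm diag}(\lambda_1,\lambda_2)$. Real rotations of this basis keep $T$ positive and preserve its trace. A rotation by $\pi/2$ reverses the sign of $T_{++}\|\chi_-\|^2-T_{--}\|\chi_+\|^2$, so this quantity vanishes at some angle. In that basis both normalized branches have concurrence $\lambda_1+\lambda_2$.

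Hence some $e^{2ih}\otimes e^{2ih'}$, with $h,h'$ Hermitian and nonzero, maps the normalized $\chi_-$ to the normalized $\chi_+$. Take $H_{13}=h\otimes\sigma$ and $H_{23}=h'\otimes\sigma$, where $\sigma|\pm\rangle=\pm|\pm\rangle$. At $t=1$ the two branches coincide, and the pair is left in a pure state of concurrence $\lambda_1+\lambda_2$. Maximizing over Hamiltonians and times, we conclude that

$$\max\tau_{12}(t)=\tau_{12}(0)+\tau_{123}(0). \tag{2.6}$$

This one formula covers all the classes of [2] and all remaining pure states. Entanglement can grow exactly when $\tau_{123}>0$, which is the generic case.

## III. NONCOMMUTING INTERACTIONS

Assume Eq. (1.2), and put $W=e^{-i(H_{13}+H_{23})t}$, $U=e^{-iH_{13}t}$ and $V=e^{-iH_{23}t}$. The first-order Trotter formula with $m$ steps approximates $W$ within $\eta/2m$ in operator norm [13]. In particular,

$$\|W-VU\|\le\frac\eta2,\qquad\|W-UV\|\le\frac\eta2,\qquad\|V^\dagger U-UV^\dagger\|\le\eta. \tag{3.1}$$

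The bounds of [3–5] use one ordering of $U$ and $V$ at a time. We use both together.

### A. Upper bound on the entanglement

We allow the probes to be entangled at the start. Let $|\Psi_0\rangle=|\chi\rangle_{12}|\phi\rangle_3$, where $\chi$ has Schmidt rank $r$ and Schmidt vectors $|a\rangle_1$ and $|b\rangle_2$. Let $0<\eta\le\frac12$, and set

$$n=rd,\qquad\epsilon=\eta\log(n/\eta).$$

The evolved state $\Psi=W\Psi_0$ has marginals $\rho_1,\rho_2,\rho_3$. Let $\sigma_1$ be the state of probe 1 in $U\Psi_0$, and hence also in $VU\Psi_0$. Let $\sigma_2$ be the state of probe 2 in $V\Psi_0$, and hence also in $UV\Psi_0$. Each has rank at most $n$. Their supports have projectors $\Pi_1,\Pi_2$ and orthonormal bases $|i\rangle,|j\rangle$.

#### 1. Overlap of the two couplings

Define operators on the mediator by

$$K_{ia}=\langle i|U|a\rangle,\quad L_{jb}=\langle j|V|b\rangle,\quad P=\sum_{i,a}K_{ia}K_{ia}^\dagger,\quad Q=\sum_{j,b}L_{jb}L_{jb}^\dagger. \tag{3.2}$$

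Unitarity gives $\sum K_{ia}^\dagger K_{ia}\le r\mathbb 1$ and $\sum L_{jb}^\dagger L_{jb}\le r\mathbb 1$. Hence ${\rm Tr}\,P\le n$, ${\rm Tr}\,Q\le n$, and

$${\rm Tr}\,PQ=\sum\|L_{jb}^\dagger K_{ia}\|_2^2,\qquad\sum\|K_{ia}L_{jb}^\dagger\|_2^2\le r^2d. \tag{3.3}$$

The two orderings differ by

$$L_{jb}^\dagger K_{ia}-K_{ia}L_{jb}^\dagger=\langle i,b|\,V^\dagger U-UV^\dagger\,|a,j\rangle. \tag{3.4}$$

These blocks form a matrix of operator norm at most $\eta$ with at most $nrd=n^2$ rows. Its Hilbert–Schmidt norm is therefore at most $\eta n$, and the triangle inequality gives $\sqrt{{\rm Tr}\,PQ}\le r(\sqrt d+\eta d)$. For the invertible operators $\tilde P=P+\eta r\mathbb 1$ and $\tilde Q=Q+\eta r\mathbb 1$, it follows that

$${\rm Tr}\,\tilde P\tilde Q\le{\rm Tr}\,PQ+(2\eta+\eta^2)r^2d\le(1+\eta)^2r^2(\sqrt d+\eta d)^2. \tag{3.5}$$

#### 2. Entropy of one probe

We next compare $S(\rho_1)$ with $S(\sigma_1)$. Fannes' inequality alone would introduce the dimension of the probe, so we first control the tail of $\rho_1$.

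Let $\Psi_m$ be the $m$-step Trotter approximation to $\Psi$, with $\Psi_1=VU\Psi_0$. Each step multiplies the Schmidt rank across $1|23$ by at most $d^2$, so $\Psi_m$ has Schmidt rank at most $n^{2m}$. Let $R_m$ project onto the span of the supports of probe 1 in $\Psi_1,\dots,\Psi_m$, with $R_0=0$. Then $R_1=\Pi_1$, and $R_m-R_{m-1}$ has rank at most $n^{2m}$. The weights $w_m={\rm Tr}\,\rho_1(R_m-R_{m-1})$ satisfy

$$1-\sum_{l\le m}w_l=\|(\mathbb 1-R_m)\Psi\|^2\le\frac{\eta^2}{4m^2}. \tag{3.6}$$

They therefore form a probability distribution with $\sum_m(m-1)w_m\le\eta^2$. Its Shannon entropy $H(w)$ is at most that of a geometric distribution of mean $\eta^2$, which is $O(\epsilon)$. Removing the off-diagonal blocks of $\rho_1$ cannot lower its entropy, so

$$S(\rho_1)\le H(w)+S(\Pi_1\rho_1\Pi_1/w_1)+\sum_{m\ge2}2mw_m\log n. \tag{3.7}$$

The last sum is at most $4\eta^2\log n$. The state in the middle term is within trace distance $O(\eta)$ of $\sigma_1$, and both lie in a space of dimension at most $n$. Fannes' inequality now gives

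$$S(\rho_1)\le S(\sigma_1)+O(\epsilon). \tag{3.8}$$

#### 3. Mutual information

Let $\zeta$ be the state of systems 2 and 3 in $U\Psi_0$. It has entropy $S(\sigma_1)$ and is supported on the $n$-dimensional space ${\rm span}\{|b\rangle\}\otimes\mathcal H_3$.

Consider the following channel on that space. It applies $V$ and measures $\{\Pi_2,\mathbb 1-\Pi_2\}$. On the first outcome it returns the mediator, and on the second it returns an orthogonal flag. It maps the identity to $Q\oplus q$ with $q\le n$. It maps $\zeta$ to $\omega\oplus\delta$, where $\omega$ is the mediator marginal of the vector $\Pi_2VU\Psi_0$ and $\delta=1-{\rm Tr}\,\omega$. Monotonicity of the relative entropy between $\zeta$ and the identity gives

$$S(\sigma_1)\le-{\rm Tr}\,\omega\log\omega+{\rm Tr}\,\omega\log\tilde Q+\delta\log(n/\delta), \tag{3.9}$$

where we have also replaced $Q$ by the larger operator $\tilde Q$.

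Since $\Pi_2$ fixes $UV\Psi_0$, Eq. (3.1) implies $\delta\le\eta^2$ and $\|\Pi_2VU\Psi_0-\Psi\|\le\eta$. Thus $\|\omega-\rho_3\|_1\le2\eta$. The eigenvalues of $\tilde Q$ lie between $\eta$ and $2n$, so $\|\log\tilde Q\|\le\log(n/\eta)$. Replacing $\omega$ by $\rho_3$ in Eq. (3.9) therefore costs $O(\epsilon)$. With Eq. (3.8), and the same argument for the other probe,

$$\begin{aligned}S(\rho_1)&\le S(\rho_3)+{\rm Tr}\,\rho_3\log\tilde Q+O(\epsilon),\\ S(\rho_2)&\le S(\rho_3)+{\rm Tr}\,\rho_3\log\tilde P+O(\epsilon).\end{aligned} \tag{3.10}$$

The total state is pure, so $S(\rho_{12})=S(\rho_3)$. We add the two lines and apply the Gibbs variational principle and the Golden–Thompson inequality, as in Frank and Lieb's proof of the entropic uncertainty relation [14]:

$$I(1:2)\le S(\rho_3)+{\rm Tr}\,\rho_3(\log\tilde P+\log\tilde Q)+O(\epsilon)\le\log{\rm Tr}\,\tilde P\tilde Q+O(\epsilon). \tag{3.11}$$

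Inserting Eq. (3.5) and using $\mathcal E_{\rm sq}\le\frac12I$, we obtain

$$\mathcal E_{\rm sq}(\rho_{12}(t))\le\log r+\log(\sqrt d+\eta d)+O\!\left(\eta\log\frac{rd}\eta\right). \tag{3.12}$$

By convexity this also holds for mixtures of such initial states. The case $r=1$ is the upper bound in Eq. (1.3).

### B. Fidelity with a maximally entangled state

The same exchange of operators gives a bound with explicit constants. Take $\Psi_0=|a\rangle|b\rangle|\phi\rangle$ and any maximally entangled state $\Phi_D$ of the probes. Use its Schmidt vectors to define $K_i=\langle i|U|a\rangle$ and $L_j=\langle j|V|b\rangle$. The mediator vectors $u=\langle\Phi_D|VU|\Psi_0\rangle$ and $v=\langle\Phi_D|UV|\Psi_0\rangle$ satisfy

$$D\langle u|v\rangle=\sum_{i,j=1}^D\langle K_j\phi|\,L_j^\dagger K_i\,|L_i\phi\rangle. \tag{3.13}$$

If $L_j^\dagger K_i$ is replaced by $K_iL_j^\dagger$, the Cauchy–Schwarz inequality bounds the sum by $(\sum\|K_iL_j^\dagger\|_2^2)^{1/2}\le\sqrt d$. The error in this replacement is ${\rm Tr}\,\Delta Z$, where

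$$\Delta=\sum_{i,j}|i\rangle\langle j|\otimes[L_j^\dagger,K_i],\qquad Z=\sum_{i,j}|j\rangle\langle i|\otimes|L_i\phi\rangle\langle K_j\phi|.$$

As in Eq. (3.4), $\|\Delta\|\le\eta$. Up to a swap, $Z$ is the tensor product of $\sum_i|L_i\phi\rangle\langle i|$ and $\sum_j|j\rangle\langle K_j\phi|$. Each factor has rank at most $D$ and Hilbert–Schmidt norm at most 1, so $\|Z\|_1\le D$. Hence $|\langle u|v\rangle|\le\sqrt d/D+\eta$.

Both $u$ and $v$ are within $\eta/2$ of $\langle\Phi_D|W|\Psi_0\rangle$, and all three vectors have norm at most 1. Therefore, for every fully separable initial state and every $\eta$,

$$\langle\Phi_D|\rho_{12}(t)|\Phi_D\rangle\le\frac{\sqrt d}D+2\eta. \tag{3.14}$$

This constrains the commutator as soon as $D>\sqrt d$, whereas the bounds of [3–5] require $D>d$. For example, preparing a Bell pair through a qubit requires $t^2\|[H_{13},H_{23}]\|>0.14$.

### C. Preparation of weakly correlated states

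We turn to the lower bound. Let $\rho$ be a state of rank $k$ on $\mathbb C^D\otimes\mathbb C^D$ with invertible marginals $\rho_1,\rho_2$. Its maximal correlation, introduced for quantum states by Beigi [15], is

$$\mu(\rho)=\max\big|{\rm Tr}[(\rho-\rho_1\otimes\rho_2)(X^\dagger\otimes Y)]\big|, \tag{3.15}$$

where ${\rm Tr}\,\rho_1X^\dagger X={\rm Tr}\,\rho_2Y^\dagger Y=1$. We construct Hamiltonians that prepare $\rho$ and whose commutator has norm exactly $\mu(\rho)$.

Give the mediator four orthogonal sectors $\mathcal M_{00},\mathcal M_{10},\mathcal M_{01},\mathcal M_{11}$, of dimensions $1,D,D,k$. Let $|0\rangle_3$ span $\mathcal M_{00}$, and fix unit vectors $|0\rangle_1$ and $|0\rangle_2$. Choose purifications

$$x\in\mathcal H_1\otimes\mathcal M_{10},\qquad y\in\mathcal H_2\otimes\mathcal M_{01},\qquad\psi\in\mathcal H_1\otimes\mathcal H_2\otimes\mathcal M_{11}$$

of $\rho_1$, $\rho_2$ and $\rho$. Since $\psi$ also purifies each marginal, there are isometries $J_1:\mathcal M_{01}\to\mathcal H_1\otimes\mathcal M_{11}$ and $J_2:\mathcal M_{10}\to\mathcal H_2\otimes\mathcal M_{11}$ with $J_1y=J_2x=\psi$. Extend them by zero to the other sectors, and define

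$$\begin{aligned}F_1&=|x\rangle\langle00|_{13}+J_1\langle0|_1,&\quad H_{13}&=F_1+F_1^\dagger,\\ F_2&=|y\rangle\langle00|_{23}+J_2\langle0|_2,&\quad H_{23}&=F_2+F_2^\dagger.\end{aligned} \tag{3.16}$$

The operator $F_1$ raises the first sector label and $F_2$ raises the second.

The four vectors $|000\rangle$, $x\otimes|0\rangle_2$, $|0\rangle_1\otimes y$ and $\psi$ are orthonormal and span an invariant subspace. Labelled by their sectors, they form two effective qubits on which $H_{13}=\sigma_x\otimes\mathbb 1$ and $H_{23}=\mathbb 1\otimes\sigma_x$. At $t=\pi/2$ the product state $|000\rangle$ has evolved into $-\psi$, and the probes are in the state $\rho$.

On the full space, $F_1F_2=F_2F_1=|\psi\rangle\langle000|$. Hence $[H_{13},H_{23}]=\Gamma^\dagger-\Gamma$ with $\Gamma=F_2^\dagger F_1-F_1F_2^\dagger$. This operator is supported on $|0\rangle_1\otimes\mathcal H_2\otimes\mathcal M_{01}$, and its range lies in the orthogonal space $\mathcal H_1\otimes|0\rangle_2\otimes\mathcal M_{10}$. The commutator therefore has norm $\|\Gamma\|$.

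Because $x$ and $y$ have full Schmidt rank, every vector in these two spaces has the form $|0\rangle_1\otimes Yy$ or $Xx\otimes|0\rangle_2$. The matrix element of $\Gamma$ between such vectors is

$$\langle X\psi|Y\psi\rangle-\langle Xx|x\rangle\langle y|Yy\rangle={\rm Tr}[(\rho-\rho_1\otimes\rho_2)(X^\dagger\otimes Y)].$$

The normalization in Eq. (3.15) is $\|Xx\|=\|Yy\|=1$, so $\|\Gamma\|=\mu(\rho)$. Thus $\rho$ can be prepared exactly from a product state with

$$d=1+2D+k,\qquad\eta=\frac{\pi^2}4\,\mu(\rho). \tag{3.17}$$

It remains to find states of low rank that have small maximal correlation and large entanglement.

### D. Squashed entanglement from the support

Let $\Pi$ project onto the support of $\rho$, and let $\Pi^{T_1}$ be its partial transpose. The quantity $-\log\|\Pi^{T_1}\|$ is a known lower bound on the entanglement cost [16,17]. We need it for the smaller measure $\mathcal E_{\rm sq}$. The argument follows the Lieb–Ruskai proof of strong subadditivity [18], in the manner of the uncertainty relations of Frank and Lieb [14] and of Gao, Junge and LaRacuente [19].

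First let $X=|x\rangle\langle x|$ act on systems $1E$ and $Y=|y\rangle\langle y|$ on $2E$, for arbitrary vectors $x$ and $y$. With $z_{ij'}=\sum_e\bar x_{ie}y_{j'e}$,

$${\rm Tr}\,\Pi X\Pi Y=\sum_{i',j}\Big|\sum_{i,j'}\langle ij|\Pi|i'j'\rangle z_{ij'}\Big|^2=\|\Pi^{T_1}z\|^2.$$

Also $\|z\|^2={\rm Tr}[({\rm Tr}_1X)({\rm Tr}_2Y)]$. By linearity, all positive $X$ on $1E$ and $Y$ on $2E$ satisfy

$${\rm Tr}\,\Pi X\Pi Y\le\|\Pi^{T_1}\|^2\,{\rm Tr}[({\rm Tr}_1X)({\rm Tr}_2Y)]. \tag{3.18}$$

Any extension $\rho_{12E}$ is supported on $\mathcal S={\rm ran}\,\Pi\otimes\mathcal H_E$. By continuity we may mix in a small amount of $\rho\otimes\mathbb 1/\dim E$, which makes $\rho_{1E}$, $\rho_{2E}$ and $\rho_E$ invertible. Operator concavity of the logarithm gives $\Pi(\log\rho_{1E})\Pi\le\log(\Pi\rho_{1E}\Pi)$ on $\mathcal S$, and likewise for $\rho_{2E}$. Hence

$$-I(1:2|E)\le S(\rho_{12E})+{\rm Tr}\,\rho_{12E}\big[\log(\Pi\rho_{1E}\Pi)+\log(\Pi\rho_{2E}\Pi)-\log\rho_E\big]. \tag{3.19}$$

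On $\mathcal S$ we apply the Gibbs variational principle and then Lieb's inequality for positive definite matrices [18],

$${\rm Tr}\,e^{\ln A+\ln B-\ln C}\le\int_0^\infty{\rm Tr}\big[A(C+s)^{-1}B(C+s)^{-1}\big]\,ds.$$

Since $\Pi$ commutes with $\rho_E$, the result is

$$2^{-I(1:2|E)}\le{\rm Tr}\,\Pi\rho_{1E}\Pi Y,\qquad Y=\int_0^\infty(\rho_E+s)^{-1}\rho_{2E}(\rho_E+s)^{-1}ds.$$

Here $Y\ge0$ and ${\rm Tr}_2Y=\mathbb 1_E$, so Eq. (3.18) bounds the right side by $\|\Pi^{T_1}\|^2$. Therefore

$$\mathcal E_{\rm sq}(\rho)\ge-\log\|\Pi^{T_1}\|. \tag{3.20}$$

### E. Random states

Let $\Pi$ project onto a uniformly random $k$-dimensional subspace of $\mathbb C^D\otimes\mathbb C^D$, with $k\le D$, and put $\rho=\Pi/k$. We need four estimates of a kind familiar from work on random subspaces [16,20] and quantum expanders [21]. We derive them in a form that is uniform in $k$ and $D$. Define

$$\|M\|_\times=\max_{\|X\|_2=\|Y\|_2=1}|{\rm Tr}\,M(X\otimes Y)|,\qquad h(M)=\max_{\|\alpha\|=\|\beta\|=1}\langle\alpha\beta|M|\alpha\beta\rangle.$$

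Let $G_1,\dots,G_k$ be independent $D\times D$ matrices with independent centered complex Gaussian entries of variance $1/D$. Put $g_m=D^{-1/2}\sum_{ij}(G_m)_{ij}|ij\rangle$ and $\Sigma=\sum_m|g_m\rangle\langle g_m|$, and take $\Pi$ to project onto the span of the $g_m$. Unitary invariance and $\mathbb E\,{\rm Tr}\,\Sigma=k$ give $\mathbb E[\Sigma\,|\,\Pi]=\Pi$. By Jensen's inequality, $\mathbb Ef(\Pi)\le\mathbb Ef(\Sigma)$ for every convex function $f$, so it suffices to estimate $\Sigma$. Its mean is $k\mathbb 1/D^2$.

Rearranging indices shows that $\|\Sigma-\mathbb E\Sigma\|_\times$ is the operator norm of $D^{-1}\sum_mG_m\otimes\bar G_m$ minus its mean. In the same way, $\|(\Sigma-\mathbb E\Sigma)^{T_1}\|$ is the operator norm of $D^{-1}\sum_mG_m\otimes G_m^\dagger$ minus its mean. Write either sum as $q(G,G)$ with $q$ real bilinear, and let $G'$ be an independent copy of $G$. Jensen's inequality and the substitution $(G,G')\to(G+G',G-G')/\sqrt2$ give

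$$\mathbb E\|q(G,G)-\mathbb Eq(G,G)\|\le\mathbb E\|q(G,G)-q(G',G')\|\le2\,\mathbb E\|Z\|, \tag{3.21}$$

where $Z=\sum_mG_m\otimes G'_m$.

We bound $Z$ by the moment comparison of Haagerup and Thorbjørnsen and of Pisier [21,22]. For a sequence $\mathbf m=(m_1,\dots,m_{2p})$, let $\theta_{\mathbf m}=\mathbb E\,{\rm Tr}(G_{m_1}G_{m_2}^\dagger\cdots G_{m_{2p}}^\dagger)$, and let $\theta=\mathbb E\,{\rm Tr}(G_1G_1^\dagger)^p$. Wick's formula writes $\theta$ as a sum of nonnegative terms and $\theta_{\mathbf m}$ as a partial sum of them, so $0\le\theta_{\mathbf m}\le\theta$. Also $\sum_{\mathbf m}\theta_{\mathbf m}=k^p\theta$, because $\sum_mG_m$ is distributed as $\sqrt k\,G_1$. Hence

$$\mathbb E\,{\rm Tr}(ZZ^\dagger)^p=\sum_{\mathbf m}\theta_{\mathbf m}^2\le k^p\theta^2. \tag{3.22}$$

The standard tail bound $\Pr(\|G_1\|>c+s)\le2e^{-c'Ds^2}$, with absolute constants $c,c'$ [23], gives $\theta^{1/p}=O(1)$ for $p=D$. Thus $\mathbb E\|Z\|=O(\sqrt k)$.

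Each marginal of $D\Sigma/k$ is the sample covariance of $kD$ standard Gaussian vectors in dimension $D$. Its expected distance from $\mathbb 1$ in operator norm is $O(k^{-1/2})$ [23].

Finally, $h(\Sigma)$ is the maximum of $|\sum_m\gamma_m\langle\alpha\beta|g_m\rangle|^2$ over unit vectors $\alpha,\beta,\gamma$. For fixed vectors the sum is Gaussian with variance $D^{-2}$. Restricting each vector to a $\frac16$-net changes the maximum by at most a factor of 4 and leaves $e^{O(D)}$ triples. Hence $\mathbb E\,h(\Sigma)=O(1/D)$.

By Markov's inequality, a single projector $\Pi$ satisfies all of

$$\begin{aligned}\|\rho-\mathbb 1/D^2\|_\times&=O\big(1/(D\sqrt k)\big),&\quad\|\Pi^{T_1}\|&=O(\sqrt k/D),\\ \|D\rho_j-\mathbb 1\|&=O(1/\sqrt k)\quad(j=1,2),&\quad h(\Pi)&=O(1/D).\end{aligned} \tag{3.23}$$

For $k$ above an absolute constant, the eigenvalues of both marginals lie between $1/(2D)$ and $3/(2D)$. The operators in Eq. (3.15) then obey $\|X\|_2,\|Y\|_2\le\sqrt{2D}$. Replacing them by their traceless parts preserves both this bound and the covariance. With $\nu=D\|\rho-\mathbb 1/D^2\|_\times$, we then have $|{\rm Tr}\,\rho(X^\dagger\otimes Y)|\le2\nu$, and each of the two means is at most $\sqrt2\,\nu$ in modulus. Thus

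$$\mu(\rho)\le2\nu+2\nu^2=O(1/\sqrt k). \tag{3.24}$$

Given $d$ and $\eta\le\frac12$, choose $D=\lfloor(d-1)/3\rfloor$ and $k=\lceil c_1/\eta^2\rceil$, with $c_1$ a sufficiently large absolute constant. There is an absolute constant $c_2$ such that $k\le D$ whenever $\eta\ge c_2/\sqrt d$. By Eqs. (3.17) and (3.24), $\rho$ can then be prepared with the allowed dimension and commutator, leaving any spare mediator levels unused. Its entanglement satisfies

$$\mathcal E_{\rm sq}\ge\log(\eta d)-O(1),\qquad\mathcal E_F\ge\log d-O(1),\qquad\mathcal E_D\ge\log(\eta^2d)-O(1). \tag{3.25}$$

The first bound is Eq. (3.20). The second holds because the squared Schmidt coefficients of every unit vector in the support are at most $h(\Pi)$. The third is the hashing inequality $\mathcal E_D\ge S(\rho_1)-S(\rho)$ [24].

For $\eta\ge c_2/\sqrt d$, the first bound equals $\log(\sqrt d+\eta d)-O(1)$. For smaller $\eta$, the commuting value $\log\lfloor\sqrt d\rfloor$ is already of this size. This completes the proof of Eq. (1.3).

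The other estimates are tight in the same sense. Giving the probes a spectator state $\Phi_r$ shows that Eq. (3.12) is attained up to its error term and a constant, for every $r$. For fully separable initial states, Eq. (3.8) and convexity give $\mathcal E_F\le\log d+O(\eta\log(d/\eta))$, which matches the second bound in Eq. (3.25).

## IV. CONCLUSIONS

We have determined how the entanglement created through a mediator depends on its dimension and on the commutator of its couplings. Commuting couplings give $\log\lfloor\sqrt d\rfloor$ ebits. The squashed entanglement stays within a constant of this value until $\eta$ reaches order $d^{-1/2}$, and then grows as $\log(\eta d)$. The entanglement of formation can be within a constant of $\log d$ already at that crossover. For any fixed $\eta>0$, even the distillable entanglement can reach $\log d-O(\log(1/\eta))$. The fidelity with a maximally entangled state, in contrast, is stable uniformly in the dimension.

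The states of Sec. III E are not perturbations of commuting dynamics. By Eq. (2.2), commuting couplings turn fully separable states into mixtures of vectors of Schmidt rank at most $\sqrt d$. Such a vector has weight at most $\sqrt d\,h(\Pi)=O(d^{-1/2})$ in the support of $\rho$. The rounding theorem of [7] therefore has no extension to qudits with an error independent of dimension.

Three questions remain open. We have not determined the largest entanglement of formation for $0<\eta\ll d^{-1/2}$. For distillable entanglement our bounds leave a gap between $\log(\sqrt d+\eta^2d)$ and $\log(\sqrt d+\eta d)$. We also do not know whether the term of order $\eta\log d$ in Eq. (1.3) is needed when $\eta\gg1/\log d$.

## References

[1] S. Bose *et al.*, Phys. Rev. Lett. **119**, 240401 (2017); C. Marletto and V. Vedral, *ibid.* **119**, 240402 (2017).

[2] G. K. Brennen, *Distant entanglement with nearest neighbor interactions*, arXiv preprint (June 2002).

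[3] T. Krisnanda, R. Ganardi, S.-Y. Lee, J. Kim, and T. Paterek, Phys. Rev. A **98**, 052321 (2018).

[4] R. Ganardi, E. Panwar, M. Pandit, B. Woloncewicz, and T. Paterek, PRX Quantum **5**, 010318 (2024); arXiv:2303.12428.

[5] S. Raia, G. Di Pietra, and C. Marletto, arXiv:2410.00824.

[6] S. Pal, P. Batra, T. Krisnanda, T. Paterek, and T. S. Mahesh, Quantum **5**, 478 (2021).

[7] I. Faisal, A. Natarajan, and A. Poremba, arXiv:2605.26096.

[8] M. Christandl and A. Winter, J. Math. Phys. **45**, 829 (2004).

[9] S. Bravyi and M. Vyalyi, Quantum Inf. Comput. **5**, 187 (2005).

[10] W. K. Wootters, Phys. Rev. Lett. **80**, 2245 (1998); V. Coffman, J. Kundu, and W. K. Wootters, Phys. Rev. A **61**, 052306 (2000).

[11] T. Laustsen, F. Verstraete, and S. J. van Enk, Quantum Inf. Comput. **3**, 64 (2003).

[12] J. I. de Vicente, T. Carle, C. Streitberger, and B. Kraus, Phys. Rev. Lett. **108**, 060501 (2012).

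[13] A. M. Childs, Y. Su, M. C. Tran, N. Wiebe, and S. Zhu, Phys. Rev. X **11**, 011020 (2021).

[14] R. L. Frank and E. H. Lieb, Ann. Henri Poincaré **13**, 1711 (2012); Commun. Math. Phys. **323**, 487 (2013).

[15] S. Beigi, J. Math. Phys. **54**, 082202 (2013).

[16] A. Montanaro, Commun. Math. Phys. **319**, 535 (2013).

[17] X. Wang and R. Duan, Phys. Rev. Lett. **119**, 180506 (2017).

[18] E. H. Lieb, Adv. Math. **11**, 267 (1973); E. H. Lieb and M. B. Ruskai, J. Math. Phys. **14**, 1938 (1973).

[19] L. Gao, M. Junge, and N. LaRacuente, *Uncertainty principle for quantum channels*, Proc. IEEE ISIT (2018); see also arXiv:1710.10038.

[20] P. Hayden, D. W. Leung, and A. Winter, Commun. Math. Phys. **265**, 95 (2006).

[21] M. B. Hastings, Phys. Rev. A **76**, 032315 (2007); G. Pisier, J. Eur. Math. Soc. **16**, 1183 (2014).

[22] U. Haagerup and S. Thorbjørnsen, Doc. Math. **4**, 341 (1999).

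[23] R. Vershynin, *High-Dimensional Probability* (Cambridge University Press, 2018), Chap. 4.

[24] I. Devetak and A. Winter, Proc. R. Soc. A **461**, 207 (2005).
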